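\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\perms}{\mathcal{P}}
\newcommand{\ttotal}{t^{\mathrm{total}}}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Optimal antimatroid sorting by insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the unknown order of a set is promised to lie in the set $T$ of permutations of an \emph{antimatroid}. Berendsohn [ESA 2025] showed how to find it with $\fO(\log|T|)$ comparisons, in $\fO(\log|T|)$ time plus the time needed to traverse the antimatroid. His proof uses working-set heaps, a reduction to partial orders, a simulation of induced antimatroids, and a separate merging algorithm.

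We give a short proof of the same theorem that needs none of these. The algorithm is an insertion sort on a single list, and its analysis consists of two elementary counting arguments. One of them also gives a direct proof of Berendsohn's running time bound for \emph{topological heapsort}.
\end{abstract}

\section{Introduction}

Sorting $n$ elements takes about $n\log n$ comparisons when nothing is known about their order. With advance knowledge, one can hope to do better. In the \emph{$T$-sorting problem}, the order is known to belong to a given set $T$, and the \emph{information-theoretic bound} drops to $\log|T|$ comparisons. Fredman~\cite{Fre76} matched this bound up to an additive $\fO(n)$, a term that cannot be avoided for general $T$.

It can be avoided when $T$ consists of the topological orderings of a directed acyclic graph (DAG). For this case, Haeupler, Hlad\'ik, Iacono, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHIRTT} obtained optimal time and an optimal number of comparisons with a variant of their \emph{topological heapsort}. Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} did the same with an algorithm that has been called \emph{topological insertion sort}~\cite{HHIRTT}.

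Berendsohn~\cite{Ber25} extended these bounds to antimatroids. He first bounds the running time of topological heapsort, by constructing a partial order on which the heap behaves identically and invoking the theorem of Haeupler et al. To make the number of comparisons optimal, he sets aside a pre-sorted sequence and runs heapsort on the antimatroid induced by the other elements, which has to be simulated. He then merges the two sequences with a second algorithm that has its own counting argument. Regarding insertion sort, he remarks that it does not seem to generalize easily. Indeed, it searches for the place of a vertex starting from its last in-neighbor, and an antimatroid has no in-neighbors.

In this paper, we show that insertion sort does generalize, and that this gives a much shorter proof of Berendsohn's theorem (Theorem~\ref{thm:main}). The idea is to insert each element at the moment it becomes a candidate for the next output. The right place to start the search is then simply the front of the list. The pre-sorted sequence is the initial content of that list, so there is nothing to simulate and nothing to merge. One encoding argument bounds the cost of all insertions (Section~\ref{sec:alg}), and swapping adjacent elements shows that there are few of them (Section~\ref{sec:comp}). The bound for topological heapsort itself follows in a few more lines (Section~\ref{sec:heap}). The only outside tool is a standard sorted list, which we construct in Appendix~\ref{app:list}.

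\paragraph{Antimatroids.}
Informally, an antimatroid describes a process in which elements are picked one at a time. Which elements are \emph{available} is determined by the set picked so far, and picking one element never makes another unavailable. Topological sorting is an example: a vertex is available once all its in-neighbors are picked. Graph search, where one picked in-neighbor suffices, is another. See Bj\"orner and Ziegler~\cite{BZ92} for background.

\paragraph{Related work.}
The closest earlier algorithm is that of van der Hoog et al.~\cite{HRR}. From it we take the plan of inserting into a pre-sorted chain by finger search, and of charging each insertion to an interval of positions. Treating a long chain separately goes back to Cardinal, Fiorini, Joret, Jungers, and Munro~\cite{CFJJM}. Our chain is a variant of the \emph{bottlenecks} of~\cite{HHIRTT,Ber25}; for DAGs, Haeupler et al.~\cite{HHIRTT} already note that bottlenecks can be combined with insertion sort. Earlier versions of our counting lemma are discussed at the end of Section~\ref{sec:alg}.

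A priority queue in which elements near the front are cheap appears in the work of Fischer and Paterson~\cite{FP94}. Recently, Haeupler, Hlad\'ik, Rozho\v{n}, and Tarjan~\cite{HHRT26} proved that many working-set bounds for heaps are equivalent, and noted that search trees can attain them. Rutschmann~\cite{Rut26} used a stronger kind of heap to make both preprocessing time and sorting time optimal for DAGs.

\section{Preliminaries}

We work in the model of~\cite{Ber25}. Throughout, $\Sigma$ is a set of $n$ elements, $[r]=\{1,\dots,r\}$, and logarithms are binary.

\paragraph{Antimatroids.}
A word on $\Sigma$ is \emph{simple} if it repeats no letter, and $\tilde\alpha$ is the set of letters of a word $\alpha$. An \emph{antimatroid} is a nonempty set $A$ of simple words that is closed under taking prefixes and satisfies the \emph{exchange axiom}: if $\alpha,\beta\in A$ and $\tilde\alpha\not\subseteq\tilde\beta$, then $\beta x\in A$ for some $x\in\tilde\alpha\setminus\tilde\beta$. We write $\perms(A)$ for the set of permutations of $\Sigma$ that belong to $A$.

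Call $x$ \emph{available after} a set $X\subseteq\Sigma\setminus\{x\}$ if $\alpha x\in A$ for some $\alpha$ with $\tilde\alpha\subseteq X$. We use just two facts about antimatroids.
\begin{itemize}
\item[(M)] If $x$ is available after $X$, then it is available after every $Y\supseteq X$ with $x\notin Y$.
\item[(W)] A simple word is in $A$ if and only if each of its letters is available after the set of letters preceding it.
\end{itemize}
Fact (M) and the ``only if'' part of (W) are immediate. The ``if'' part follows by induction on the length. Suppose that $\beta\in A$ and that $x$ is available after $\tilde\beta$, as witnessed by $\alpha x\in A$. Then $x$ is the only letter of $\alpha x$ missing from $\beta$, so the exchange axiom gives $\beta x\in A$.

\paragraph{Candidate data structures.}
The antimatroid is accessed through a \emph{candidate data structure} $C$, which keeps a set $X$ of picked elements. The call $C.\op{init}()$ resets $X$ to $\emptyset$ and reports the available elements. For an available $x$, the call $C.\op{step}(x)$ adds $x$ to $X$ and reports the elements that have just become available. By (M), no element is reported twice in one run. The worst-case time of a run, meaning one \op{init} and a valid sequence of \op{step} calls, is $\ttotal(C)$. A complete run has $n$ steps, so $n\in\fO(\ttotal(C))$.

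\paragraph{Sorted lists.}
We need the following special case of finger search~\cite{HM82}. For completeness, Appendix~\ref{app:list} contains a proof.

\begin{lemma}\label{lem:list}
A sorted list can be maintained deterministically under the following operations, with amortized time bounds.
\begin{itemize}
\item $\op{build}(\beta)$ creates the list from a sorted word $\beta$, in linear time and without comparisons.
\item $\op{pop}()$ removes and returns the first element, in constant time and without comparisons.
\item $\op{insert}(x)$ takes $\fO(1+\log k)$ time and comparisons, if $x$ becomes the $k$-th element.
\end{itemize}
\end{lemma}

\section{Generalized topological insertion sort}\label{sec:alg}

We are given $\Sigma$, a candidate data structure $C$ for an antimatroid $A$, and a constant-time comparison oracle for an unknown $\pi\in\perms(A)$. The goal is to output $\pi$. In this section, we also assume that some subsequence $\beta$ of $\pi$ is known. It may be empty; a good choice is made in Section~\ref{sec:comp}.

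\begin{algorithm}[H]
\caption{Topological insertion sort for antimatroids.}\label{alg:main}
\begin{algorithmic}
\Statex \textbf{Input:} $\Sigma$, $C$, an oracle for $\pi$, and a subsequence $\beta$ of $\pi$.
\State Mark the elements of $\beta$, and let $Q\gets\op{build}(\beta)$
\State $R\gets C.\op{init}()$
\For{$i=1,\dots,n$}
  \State Call $Q.\op{insert}(x)$ for each unmarked $x\in R$
  \State $y\gets Q.\op{pop}()$, and output $y$
  \State $R\gets C.\op{step}(y)$
\EndFor
\end{algorithmic}
\end{algorithm}

For the analysis only, we name the elements by their ranks, so that $\Sigma=[n]$ and $\pi=1\,2\dots n$.

\begin{lemma}\label{lem:correct}
Iteration $i$ of Algorithm~\ref{alg:main} outputs $i$.
\end{lemma}
\begin{proof}
Suppose that $1,\dots,i-1$ have been output. No element enters $Q$ twice, so these have left $Q$ for good. By (W), the element $i$ is available after $[i-1]$, and hence has been reported. Marked or not, it is therefore in $Q$ when \op{pop} is called, and it is the smallest element there.
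\end{proof}

\subsection{Running time analysis}

Let $r(x)$ be the least $r\ge0$ such that $x$ is available after $[r]$. Then $r(x)<x$, and we call
\[ d(x)=x-r(x) \]
the \emph{delay} of $x$. An unmarked element $x$ is inserted when $1,\dots,r(x)$ have already left the list, so it lands in one of the first $d(x)$ positions. Thus,
\begin{equation}\label{eq:cost}
\text{inserting $x$ takes $\fO(1+\log d(x))$ comparisons and amortized time.}
\end{equation}
On the other hand, an element with a long delay could have been picked at many earlier moments. This forces $A$ to contain many permutations.

\begin{lemma}\label{lem:count}
For every set $\Gamma\subseteq\Sigma$ of $m$ elements, we have $\prod_{x\in\Gamma}d(x)\le 4^m\,|\perms(A)|$.
\end{lemma}
\begin{proof}
Write down $1\,2\dots n$, and call these letters \emph{originals}. For each $x\in\Gamma$, choose one of the $d(x)$ originals $r(x)+1,\dots,x$, and put a \emph{copy} $x'$ into the space directly before it. Copies in the same space are written in increasing order. These choices produce $\prod_{x\in\Gamma}d(x)$ distinct words. We encode each such word $\omega$ by a pair $(\rho,\sigma)$:
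\begin{itemize}
\item $\rho$ is the permutation of $\Sigma$ that keeps only the first occurrence of each element. For $x\in\Gamma$, this is the copy.
\item $\sigma\in\{\mathrm{c},\mathrm{o}\}^{2m}$ tells, for the $2m$ occurrences of elements of $\Gamma$ from left to right, which are copies and which are originals.
\end{itemize}
Every occurrence of an element $x\in\Sigma$ in $\omega$ comes after the originals $1,\dots,r(x)$. So all of $[r(x)]$ precedes $x$ in $\rho$, and $\rho\in\perms(A)$ by (M) and (W). Hence there are at most $4^m|\perms(A)|$ pairs.

It remains to see that $(\rho,\sigma)$ determines the order of any two letters of $\omega$. The order of two originals is fixed. The order of a copy relative to another copy, or to an original outside $\Gamma$, is shown by $\rho$. Finally, $\sigma$ shows how the sequence of copies interleaves with the sequence of originals in $\Gamma$.
\end{proof}

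\begin{example}
Let $n=5$, $\Gamma=\{3,5\}$, $r(3)=1$, and $r(5)=2$. The words $1\,3'\,2\,5'\,3\,4\,5$ and $1\,3'\,2\,3\,5'\,4\,5$ both give $\rho=1\,3\,2\,5\,4$. They are told apart by $\sigma=\mathrm{ccoo}$ and $\sigma=\mathrm{coco}$.
\end{example}

\begin{proposition}\label{prop:cost}
Let $m=n-|\beta|$. Algorithm~\ref{alg:main} makes $\fO(m+\log|\perms(A)|)$ comparisons and runs in time $\fO(\ttotal(C)+\log|\perms(A)|)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of the $m$ unmarked elements. Lemma~\ref{lem:count} gives
\[ \sum_{x\in\Gamma}\bigl(1+\log d(x)\bigr)\le 3m+\log|\perms(A)|, \]
which bounds the cost of the insertions by~\eqref{eq:cost}. Everything else takes $\ttotal(C)+\fO(n)$ time and no comparisons. The claim follows since $m\le n\in\fO(\ttotal(C))$.
\end{proof}

\paragraph{Remark.}
Inequalities like Lemma~\ref{lem:count} are known for interval orders~\cite{CFJJM,HKLS,HRR}. Van der Hoog et al.~\cite{HRR} also keep some elements in place and move the other $m$. They estimate the volume of a polytope and obtain the factor $(2e)^m$. Haeupler et al.~\cite{HHIRTT} give a short probabilistic proof with the factor $e^n$, which is too large here when $m\ll n$. What we add is the proof by encoding.

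\section{Comparison optimality}\label{sec:comp}

We now choose $\beta$ so that the term $m$ in Proposition~\ref{prop:cost} disappears. This will prove the main theorem.

\begin{theorem}[Berendsohn~\cite{Ber25}]\label{thm:main}
Let $A$ be an antimatroid on $\Sigma$, accessed through a candidate data structure $C$. A deterministic algorithm recovers any $\pi\in\perms(A)$ from its comparison oracle with $\fO(\log|\perms(A)|)$ comparisons and in time $\fO(\ttotal(C)+\log|\perms(A)|)$.
\end{theorem}

\subsection{Bottlenecks from a queue}

Run $C$ once with a \emph{first-in first-out} queue. That is, enqueue the elements reported by \op{init}. Then repeatedly dequeue an element $y$ and enqueue the elements reported by $\op{step}(y)$. By (M), the queue holds exactly the available elements before each removal. Call $y$ a \emph{bottleneck} if it is alone in the queue just before it is removed. Let $\beta$ list the bottlenecks in order of removal. Computing $\beta$ takes $\fO(\ttotal(C))$ time and no comparisons.

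\begin{lemma}\label{lem:bottle}
The word $\beta$ is a subsequence of $\pi$, and $n-|\beta|\le2\log|\perms(A)|$.
\end{lemma}
\begin{proof}
Let $X\ne\Sigma$ be the set removed so far. The smallest element outside $X$ has all its $\pi$-predecessors in $X$, so it is available by (W) and (M), and is in the queue. This has two consequences. First, the run removes all elements, in some order $y_1y_2\dots y_n\in\perms(A)$. Second, a bottleneck is smaller than all elements removed after it, so $\beta$ is a subsequence of $\pi$.

Now suppose that $y_i$ is not a bottleneck. Then $y_{i+1}$ was already waiting behind it, and so is available after $\{y_1,\dots,y_{i-1}\}$. By (M) and (W), swapping $y_i$ with $y_{i+1}$ gives another permutation in $\perms(A)$. There are $m=n-|\beta|$ such indices $i$, and at least $m/2$ of them have the same parity. The corresponding pairs are disjoint, and swapping a pair does not change the set of predecessors of any element outside it. We may therefore swap any subset of these pairs, which shows $|\perms(A)|\ge2^{m/2}$.
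\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\beta$ as above and run Algorithm~\ref{alg:main}. By Lemma~\ref{lem:bottle}, the word $\beta$ is a valid input and $m\le2\log|\perms(A)|$. The output is $\pi$ by Lemma~\ref{lem:correct}, and Proposition~\ref{prop:cost} gives both bounds.
\end{proof}

\section{Topological heapsort}\label{sec:heap}

Theorem~\ref{thm:main} no longer depends on topological heapsort, but Berendsohn's bound for that algorithm is of interest in itself. It also follows from Lemma~\ref{lem:count}.

Topological heapsort is Algorithm~\ref{alg:main} with $\beta$ empty and with a \emph{working-set priority queue} as $Q$; Lemma~\ref{lem:correct} applies unchanged. The \emph{working set} of $x$ consists of $x$ and all elements inserted while $x$ is in $Q$. Let $w(x)$ be its size. A working-set priority queue is one that takes total time $\fO(\sum_x(1+\log w(x)))$ on any sequence of operations that starts and ends with an empty queue. This is the weakest working-set property considered in~\cite{Ber25}.

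\begin{theorem}[Berendsohn~\cite{Ber25}]\label{thm:heap}
For every antimatroid $A$ and every $\pi\in\perms(A)$, topological heapsort spends $\fO(n+\log|\perms(A)|)$ time on priority queue operations.
\end{theorem}
\begin{proof}
If $y$ is in the working set of $x$, then $r(x)\le r(y)<x$, and so $d(x)\ge x-r(y)\ge1$. Summing over all such pairs,
\[ \sum_x\frac{w(x)}{d(x)^2}\le\sum_y\ \sum_{x>r(y)}\frac1{(x-r(y))^2}\le2n. \]
Since $\log z\le z$ for all $z>0$, we get $\sum_x\log w(x)\le2n+2\sum_x\log d(x)$. By Lemma~\ref{lem:count} with $\Gamma=\Sigma$, this is at most $6n+2\log|\perms(A)|$.
\end{proof}

\paragraph{Remark.}
During the lifetime of $x$ in the queue, $w(x)$ counts insertions and $d(x)$ counts deletions. That these two measures give equivalent amortized bounds is due to Haeupler et al.~\cite{HHRT26}. The calculation above verifies the direction we need.

\section{Conclusion}

An antimatroid can be sorted optimally by traversing it twice, first with a first-in first-out queue and then with a sorted list. Since the interface is that of~\cite{Ber25}, the algorithm applies to all representations treated there, including precedence formulas, vertex search orders, and perfect elimination orders. For DAGs, it dispenses with the order-maintenance structure used in~\cite{HRR}.

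Both counting arguments rely on (M). They therefore do not address Berendsohn's question of whether the information-theoretic bound is tight for greedoids.

\appendix
\section{Sorted lists with search from the front}\label{app:list}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We use a deterministic skip list~\cite{MPS92}. Keep sorted, doubly linked lists $L_0\supseteq L_1\supseteq\cdots$, where $L_0$ holds all elements and an empty list is kept on top. The headers of consecutive lists are linked, and so are the nodes of the same element in consecutive lists. A \emph{gap} is a maximal run of elements of some $L_h$ that are missing from $L_{h+1}$. We maintain two invariants:
\begin{itemize}
\item[(a)] Every gap has at most two elements.
\item[(b)] No two neighbors in $L_h$ both belong to $L_{h+1}$.
\end{itemize}

\emph{Searching.} Let $c_h$ be the number of elements of $L_h$ smaller than $x$, so $k=c_0+1$. Compare $x$ with the second elements of $L_0,L_1,\dots$ to find the lowest level $h$ with $c_h\le1$. By (b), we have $c_j-1\ge2(c_{j+1}-1)$ for all $j$. If $h\ge1$, then $c_{h-1}\ge2$, which gives $k\ge2^{h-1}$. So $h\le1+\log k$ in any case. One comparison locates $x$ in $L_h$. Given its place in $L_{j+1}$, we find its place in $L_j$ by scanning at most one gap. By (a), the search takes $\fO(1+\log k)$ time and comparisons.

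\emph{Updates.} To add an element at a known place, link it into $L_0$. While some gap has three elements, \emph{promote} the middle one by adding it to the next list. This preserves (b) and ends with (a) restored. A promotion takes constant time and no comparisons, since the element or header just before the gap gives the place in the next list. The operation \op{insert} is a search followed by an addition, and \op{build} adds the letters of $\beta$ one by one at the end. The operation \op{pop} removes the smallest element from all lists containing it, which preserves both invariants.

\emph{Amortization.} Count the pairs of neighbors that lie in a common gap. Adding an element to a list raises this number by at most one, and \op{pop} does not raise it. A promotion destroys two such pairs and creates at most one. Hence $N$ additions cause at most $N$ promotions and create at most $2N$ element nodes. Apart from searches, all operations together spend constant time per node.
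\end{proof}

\end{document}
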